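\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cov}{\operatorname{cov}}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1.} }{\hfill\rule{4pt}{10pt}\par\medskip}

\begin{document}

\title{The optimal rate in the Central Limit Theorem\\ for uniformly strong mixing measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For uniformly strong mixing ($\beta$-mixing) measures and countable partitions, Haydn proved that the logarithm of the measure of $n$-cylinders is asymptotically normal, with error $\OO(n^{-\kappa})$ for exponents $\kappa<\frac1{10}$. We show that the error is $o(n^{-1/2}\log\log n)$, and that this is best possible even for finite partitions and superpolynomial mixing. We assume only mixing with power $p$, a finite $w$th moment of the information function, where $\frac2p+\frac3w<1$, and positive variance. The result fails if $\frac2p+\frac3w>1$. The error is $\OO(n^{-1/2})$ exactly when the third central moment of the information function is $\OO(n)$. The proof also gives the Berry--Esseen bound $\OO(n^{-1/2})$ for sums of stationary, polynomially $\beta$-mixing random variables.
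\end{abstract}

\section{Introduction}

Consider a map $T$ which preserves a probability measure $\mu$ on a space $\Omega$, and a countable measurable partition $\A$ of finite entropy. Write $A_n(x)$ for the atom of $\A^n=\bigvee_{j=0}^{n-1}T^{-j}\A$ that contains $x$. If $\mu$ is ergodic, the Shannon--McMillan--Breiman theorem is a law of large numbers for the information function $I_n(x)=-\log\mu(A_n(x))$: almost surely $I_n/n$ tends to the entropy $h$. This paper determines the speed of convergence in the corresponding Central Limit Theorem (CLT) for $\beta$-mixing measures.

The CLT for $I_n$ was proved by Ibragimov~\cite{Ibr} for finite partitions and strongly mixing measures whose conditional probabilities depend on the remote past in a sufficiently regular way. Under hypotheses of the same kind Philipp and Stout~\cite{PS} obtained an almost sure invariance principle. For finite Markov chains the error in the CLT is $\OO(n^{-1/2})$; see Kontoyiannis and Verd\'u~\cite{KV}, who apply this to data compression. Haydn~\cite{H1} dispensed with regularity for $\beta$-mixing measures and allowed infinite partitions. He assumed a finite moment of $I_1$ of order $w>4$ and mixing with power $p>8+\frac{24}{w-4}$, and obtained the error $\OO(n^{-\kappa})$ for $\kappa<\frac1{10}-\frac35\frac{w}{(p+2)(w-2)+6}$. In~\cite{H2} he completed the moment estimates, lowered the requirement to $p>6+\frac{20}{w-4}$ with the same $\kappa$, and proved an almost sure invariance principle. We know of no better rate in this generality.

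There is a difficulty already for ordinary sums. Tikhomirov~\cite{Tik} obtained $\OO(n^{-1/2}\log^2n)$ under exponential strong mixing and third moments. The rate $n^{-1/2}$ is known for Markov chains (Bolthausen~\cite{Bol}), for bounded $\phi$-mixing sequences with $\sum k\phi(k)<\infty$ (Rio~\cite{R1}) and for weakly dependent functions of independent variables (Jirak~\cite{J1,J2}). For strongly mixing sequences it is known in the Wasserstein metric (Dedecker and Rio~\cite{DR}), whereas for the uniform metric it is recorded as an open problem in~\cite{LS}. To our knowledge the $\beta$-mixing case has been open as well.

We obtain three things. (i) Under hypotheses weaker than those of~\cite{H1,H2}, the error in the CLT for $I_n$ is $o(n^{-1/2}\log\log n)$. (ii) This rate cannot be improved, and the condition on $p$ and $w$ is sharp up to its boundary case. (iii) For sums of $\beta$-mixing variables the error is $\OO(n^{-1/2})$.

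The proof uses the maximal coupling of Goldstein and Berbee to write $I_n$ as a sum of four independent terms and a remainder of bounded norm. One then has to show that the sum rarely falls into an interval whose random length is given by the remainder. This reduction follows Chen and Shao~\cite{CS}. Jirak~\cite{J2} uses a similar scheme and obtains the required estimate by resampling independent innovations, which are not available here. Our substitute is to slide the window of length $n$ while the cuts stay fixed. The distribution of the information does not change and the remainder changes slowly, but the independent sum moves like a random walk and so spends little time near any given level. The comparison of $I_n$ with the information given the infinite past is classical (see~\cite{Ibr}), and opening a gap and doubling the block length are devices used in~\cite{H1}.

Section~2 states the results. Section~3 contains the coupling and the moment estimates. In Section~4 we prove the CLT with a third moment correction, and in Section~5 we estimate the third moment. Section~6 and the Appendix contain the examples which prove optimality.

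\section{Main results}

We keep the notation of the introduction. The partition $\A$ is finite or countably infinite.

\subsection{Mixing}

\begin{definition}
The measure $\mu$ is {\em uniformly strong mixing}, or {\em $\beta$-mixing}, if
$$
\beta(\Delta)=\sup_{n,m}\frac12\sum_{B\in\A^n,\;B'\in T^{-n-\Delta}\A^m}
|\mu(B\cap B')-\mu(B)\mu(B')|
$$
tends to zero as $\Delta\to\infty$.
\end{definition}

\noindent This $\beta$ is the smallest admissible function $\psi$ in the definition of~\cite{H1}. We put
$$
K_w(\A)=\E I_1^w,\qquad H_n=\E I_n,\qquad J_n=I_n-H_n,\qquad
\sigma_n^2=\E J_n^2,\qquad \kappa_n=\E J_n^3 .
$$
The conditional entropies $h_k=H_{k+1}-H_k$ (where $H_0=0$) decrease to $h$, which is the metric entropy if $\A$ is generating. Our hypothesis is that for some $p,w\in(0,\infty)$
\begin{equation}\label{H}
\beta(\Delta)=\OO(\Delta^{-p}),\qquad K_w(\A)<\infty,\qquad \frac2p+\frac3w<1 .
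\end{equation}
The inequality says that $w>3$ and $p>2+\frac6{w-3}$. For a finite partition one only needs $p>2$.

\subsection{Results}

Let $N$ be the standard normal distribution function and, with $\sigma$ as in the next theorem, let
$$
\Xi_n(t)=\mu\left(\frac{I_n-nh}{\sigma\sqrt n}\le t\right).
$$

\begin{theorem}\label{main}
Assume \eqref{H}. Then there are constants $\sigma\ge0$ and $C$ such that for all $n$:\\
{\bf (I)} $0\le H_n-nh\le C$ and $|\sigma_n-\sigma\sqrt n|\le C$.\\
{\bf (II)} If $\sigma>0$, then
$$
\sup_t|\Xi_n(t)-N(t)|\le\frac C{\sqrt n}\Big(1+\sum_{k=3}^n(h_k-h)\log\log k\Big).
$$
The right hand side is $o(n^{-1/2}\log\log n)$.
\end{theorem}

\noindent The third moment is the only obstruction to the classical rate.

\begin{theorem}\label{edge}
Assume \eqref{H} and $\sigma>0$. Then
$$
\sup_t\left|\Xi_n(t)-N(t)-\frac{\kappa_n}{6\sigma^3n^{3/2}}(1-t^2)N'(t)\right|\le\frac C{\sqrt n}.
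$$
In particular $\sup_t|\Xi_n(t)-N(t)|=\OO(n^{-1/2})$ if and only if $\kappa_n=\OO(n)$.
\end{theorem}

\noindent The next theorem shows that both the rate and the hypothesis are sharp. We do not decide the boundary case $\frac2p+\frac3w=1$.

\begin{theorem}\label{sharp}
{\bf (I)} For every positive sequence $\theta_n\to0$ there is a shift invariant measure on $24$ symbols, with $\sigma>0$ and $\beta$ decaying faster than any power, such that for infinitely many $n$
$$
|\Xi_n(0)-N(0)|\ge\theta_n\frac{\log\log n}{\sqrt n}.
$$
{\bf (II)} If $\frac2p+\frac3w>1$, there are a $\delta>0$ and a Markov measure on a countable alphabet with $\beta(\Delta)=\OO(\Delta^{-p})$, $K_w(\A)<\infty$ and $0<\sigma<\infty$, such that $\sup_t|\Xi_n(t)-N(t)|\ge n^{-1/2+\delta}$ for all large $n$.
\end{theorem}

\noindent For ordinary sums the obstruction disappears.

\begin{theorem}\label{sums}
Let $(X_j)$ be a strictly stationary real sequence with $\E X_0=0$, $\E|X_0|^w<\infty$ and $\beta$-mixing coefficients $\OO(\Delta^{-p})$, where $p,w>0$ and $\frac2p+\frac3w<1$. Then $\sigma^2=\lim\frac1n\E(X_1+\dots+X_n)^2$ exists, and if $\sigma>0$ then
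$$
\sup_t\left|\PP(X_1+\dots+X_n\le t\sigma\sqrt n)-N(t)\right|\le\frac C{\sqrt n}.
$$
\end{theorem}

\subsection{Examples}

{\bf (I) Markov measures:} Here $h_k=h$ for $k\ge1$. If \eqref{H} holds and $\sigma>0$, Theorem~\ref{main} gives the rate $n^{-1/2}$ on any countable alphabet.

\smallskip\noindent
{\bf (II) Weak regularity:} The same conclusion holds as soon as $h_k-h=\OO(k^{-1}(\log k)^{-1-\delta})$ for some $\delta>0$. For comparison, Theorem~\ref{main}(I) says that $\sum_k(h_k-h)$ always converges.

\smallskip\noindent
{\bf (III) Zero variance:} It is stated in~\cite{H1} that $\sigma>0$ for every infinite partition. This is not the case. The chain on $\{0,1,2,\dots\}$ which moves from $k$ to $0$ or $k+1$ with probability $\frac12$ each has stationary weights $2^{-k-1}$. All its $K_w$ are finite and $\beta(\Delta)\le2^{-\Delta}$, yet $I_n=I_1+(n-1)\log2$ and so $\sigma=0$. We therefore keep $\sigma>0$ as an assumption.

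\section{Variance and higher moments}

\subsection{Some basic properties}

We assume \eqref{H}. The letters $C,c$ denote positive constants which may change from line to line and depend only on the process and the exponents. Let $X_j$ be the atom of $\A$ containing $T^jx$, and extend this to a two-sided stationary process $X$. Then $\beta(\Delta)$ is the total variation distance between the joint law of $X_{(-\infty,0)}$ and $X_{[\Delta,\infty)}$ and the product of their laws. The hypothesis \eqref{H} and the law of $I_n$ are unchanged by time reversal.

For $a\le b$ let $I(a,b)$ be minus the logarithm of the probability of the word $X_{[a,b)}$, and let $J(a,b)=I(a,b)-H_{b-a}$. The failure of additivity is measured by
$$
G(a,b,c)=I(a,b)+I(b,c)-I(a,c),\qquad a\le b\le c .
$$

Define $q,r$ by $\frac1q=\frac1p+\frac1w+\delta$ and $\frac1r=\frac1{2p}+\frac1w+\delta$. By \eqref{H} we can fix $\delta>0$ and then $\varepsilon\in(0,\frac12)$ so small that
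\begin{equation}\label{exponents}
2<q<r<w,\qquad \frac1q+\frac{2+\varepsilon}r\le1,\qquad p\Big(1-\frac3r\Big)>\frac12 .
\end{equation}
We call $D$ an {\em $n$-remainder} if $\|D\|_q\le C$ and $\|D\|_w\le Cn$. We have $\frac1r=\frac{1-\theta}q+\frac\theta w$ with $\theta=(2+2p\delta)^{-1}<\frac12$. Hence, after decreasing $\varepsilon$, every $n$-remainder satisfies
\begin{equation}\label{interp}
\|D\|_r\le Cn^{1/2-\varepsilon}.
\end{equation}

A {\em log-likelihood ratio} is a variable $\Lambda=\log(P(Y)/Q(Y))$, where $P\ll Q$ are probability vectors and $Y$ has law $P$. An example is $G(a,b,c)$. Since $\E e^{-\Lambda}\le1$ and $x-1+e^{-x}\ge\frac12x_-^2$, we have
\begin{equation}\label{llr}
\PP(\Lambda<-u)\le e^{-u},\qquad \E\Lambda_-^2\le2\E\Lambda .
\end{equation}

\begin{lemma}\label{incr}
For $a\le b\le c$ one has $\|I(a,c)-I(a,b)\|_w\le C(c-b)$ and $\|I(a,c)-I(b,c)\|_w\le C(b-a)$. In particular $\|I_n\|_w\le Cn$ and $\|G(a,b,c)\|_w\le C\min(b-a,c-b)$.
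\end{lemma}

\begin{proof}
We have $0\le I(a,j+1)-I(a,j)\le I(j,j+1)+G(a,j,j+1)_-$, which is bounded in $L^w$ by \eqref{llr}. Sum over $b\le j<c$. The second estimate follows by time reversal.
\end{proof}

\subsection{The information function and mixing properties}

\begin{lemma}\label{defect}
Uniformly in $a\le b\le c$ and $u>0$ one has $\PP(|G(a,b,c)|>u)\le Cu^{-pw/(p+w)}$. In particular $\|G(a,b,c)\|_q\le C$.
\end{lemma}

\begin{proof}
By \eqref{llr} only the upper tail matters. Let $u\ge1$ and $k=\lceil u^{w/(p+w)}\rceil$. If $c\le b+k$, Lemma~\ref{incr} gives the bound $C(k/u)^w$, which suffices. Otherwise let $I'\le I(a,c)$ be the information of the pair $(X_{[a,b)},X_{[b+k,c)})$ and put $\Lambda=I(a,b)+I(b+k,c)-I'$. On $\{\Lambda>\log2\}$ the law of this pair is more than twice the product of its marginals, so $\PP(\Lambda>\log2)\le2\beta(k)$. Since $G(a,b,c)\le\Lambda+I(b,c)-I(b+k,c)$, Lemma~\ref{incr} yields
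$$
\PP(G(a,b,c)>u+\log2)\le2\beta(k)+C(k/u)^w\le Cu^{-pw/(p+w)} .
$$
Finally, $q<pw/(p+w)$.
\end{proof}

\noindent The next lemma takes the place of a regularity assumption.

\begin{lemma}\label{slow}
For $a,b,s\ge1$,
$$
\|G(-a,0,b+s)-G(-a,0,b)\|_2^2\le C\frac sb,\qquad
\|G(-a-s,0,b)-G(-a,0,b)\|_2^2\le C\frac sa .
$$
\end{lemma}

\begin{proof}
By time reversal it is enough to prove the first inequality. Let $0\le n_0<\dots<n_l$, $G_i=G(-a,0,n_i)$, and let $\mathcal F_i$ be generated by $X_{[-a,n_i)}$. Given $\mathcal F_i$, the increment $d_i=G_{i+1}-G_i$ is a log-likelihood ratio: it compares the laws of $X_{[n_i,n_{i+1})}$ given $X_{[-a,n_i)}$ and given $X_{[0,n_i)}$. Hence $\alpha_i=\E(d_i|\mathcal F_i)\ge0$, and $e^{-G_i}$ is a supermartingale of mean at most one. By the maximal inequality and Lemma~\ref{defect}, $Y=|G_l|+\max_i(G_i)_-$ satisfies $\|Y\|_2\le C$.

We use the standard energy estimate for $\alpha=\sum_i\alpha_i$. As $\E(\sum_{j\ge i}\alpha_j|\mathcal F_i)=\E(G_l-G_i|\mathcal F_i)\le\E(Y|\mathcal F_i)$, we get $\E\alpha^2\le2\E(\alpha Y)$ and so $\|\alpha\|_2\le C$. By orthogonality of martingale differences,
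\begin{equation}\label{energy}
\sum_i\E d_i^2\le\|G_l-G_0-\alpha\|_2^2+\|\alpha\|_2^2\le C,\qquad \sum_i\E d_i\le C .
\end{equation}

Now fix $s$ and put $M_k=G(-k,0,s)$, which is a submartingale by time reversal. The difference $M_{a+b}-M_b=G(-a-b,-b,s)-G(-a-b,-b,0)$ has the law of the variable to be estimated. Let
$$
\nu(a,b)=\E(M_{a+b}-M_b)_+^2+2\E(M_{a+b}-M_b).
$$
Then $\nu$ is nondecreasing in $a$, and $\|M_{a+b}-M_b\|_2^2\le\nu(a,b)$ by \eqref{llr}. Applying \eqref{energy} to each residue class modulo $s$ gives $\sum_{b\ge0}\nu(a,b)\le Cs$ for every $a$. So, given $a$ and $b$, there is a $b'\in[0,b]$ with $\nu(a+b,b')\le Cs/b$. The lemma follows from
$\|M_{a+b}-M_b\|_2\le\|M_{a+b}-M_{b'}\|_2+\|M_b-M_{b'}\|_2\le2\nu(a+b,b')^{1/2}$.
\end{proof}

\subsection{Entropy}

By Lemma~\ref{defect}, $H_n+H_m-H_{n+m}\le C$. Letting $m\to\infty$ we obtain
\begin{equation}\label{entropy}
0\le H_n-nh=\sum_{k<n}(h_k-h)\le C .
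\end{equation}
By martingale convergence, $I(a,c)-I(a,b)$ converges almost surely as $a\to-\infty$. Thus $G(-\infty,b,c)$ exists, and so does $G(a,b,\infty)$ by time reversal. By Fatou's lemma the bounds on $G$ in Lemmas~\ref{incr}--\ref{slow} extend to these limits. Define $S$ and $\hat S$ by
\begin{equation}\label{cocycle}
I(a,b)-(b-a)h=S(a,b)+G(-\infty,a,b)=\hat S(a,b)+G(a,b,\infty).
\end{equation}
Then $S(a,b)+(b-a)h$ is the information of $X_{[a,b)}$ given $X_{(-\infty,a)}$. Hence $S(a,b)$ has mean zero, is a function of $X_{(-\infty,b)}$, and is additive: $S(a,c)=S(a,b)+S(b,c)$. The variable $\hat S$ is its counterpart for the reversed process. We write $S_n=S(0,n)$ and $\hat S_n=\hat S(0,n)$, and note that $J_n-S_n$ is an $n$-remainder.

\subsection{The variance}\label{secvar}

We use the following theorem of Goldstein~\cite{Gol} and Berbee~\cite{Ber}; see also \cite[Theorem~5.1]{R2}.

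\begin{proposition}\label{coupling}
Let $X$ be a stationary process with values in a Polish space and let $a\in\mathbb Z$. There is a process $X^*$, which is a function of $X$ and an independent uniform variable, such that $X^*$ has the law of $X$, is independent of $X_{(-\infty,a)}$, and satisfies
$$
\PP(X_j\ne X_j^*\mbox{ for some }j\ge a+k)=\beta(k)\qquad\mbox{for all }k\ge1 .
$$
\end{proposition}

\noindent We say that $X^*$ is {\em decoupled at $a$}, and mark quantities computed from it by a star.

\begin{lemma}\label{remainder}
Let $X^*$ be decoupled at $0$, and let $D_n$ be either $I(0,n)-I^*(0,n)$ or $S(0,n)-S^*(0,n)$. Then $D_n$ is an $n$-remainder and $\|D_{n+s}-D_n\|_2^2\le Cs/n$.
\end{lemma}

\begin{proof}
By \eqref{cocycle} and Lemmas~\ref{incr}--\ref{slow} it suffices to treat the first case. The $L^w$ bound is in Lemma~\ref{incr}. Outside an event of probability $\beta(k)$ we have, for all $n\ge k$,
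\begin{equation}\label{Dn}
D_n=D_k-G(0,k,n)+G^*(0,k,n).
\end{equation}
Hence $\PP(|D_n|>3u)\le\beta(k)+C(k/u)^w+Cu^{-pw/(p+w)}$, and for $n<k$ this follows from the $L^w$ bound. The choice $k=\lceil u^{w/(p+w)}\rceil$ gives $\|D_n\|_q\le C$.

For the last claim we may therefore assume $1\le s<n$. Use \eqref{Dn} with $k=\lfloor n/2\rfloor$ and Lemma~\ref{slow}. On the exceptional event use Lemma~\ref{incr} and H\"older's inequality. This gives
$\|D_{n+s}-D_n\|_2\le C\sqrt{s/n}+Cs\beta(k)^{1/2-1/w}$. The second term is at most $Cs/n$, because $p(\frac12-\frac1w)>1$.
\end{proof}

\noindent With the second choice of $D$ we obtain the splitting
\begin{equation}\label{split}
S(-a,b)=S(-a,0)+S^*(0,b)+D_b .
\end{equation}
The left side has the law of $S_{a+b}$, and the first two terms on the right are independent copies of $S_a$ and $S_b$.

\begin{proposition}\label{variance}
There is a $\sigma\ge0$ such that $\|S_n\|_2=\sigma\sqrt n+\OO(1)$ and $\sigma_n=\sigma\sqrt n+\OO(1)$.
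\end{proposition}

\begin{proof}
Put $s_n=\|S_n\|_2$. By \eqref{split}, $|s_{a+b}-(s_a^2+s_b^2)^{1/2}|\le C$. Taking $a=b=2^jn$ shows that $v(n)=\lim_j2^{-j/2}s_{2^jn}$ exists and that $|v(n)-s_n|\le C$. Taking the pair $2^ja,2^jb$ shows that $v(a+b)^2=v(a)^2+v(b)^2$. So $v(n)=\sigma\sqrt n$ with $\sigma=v(1)$. Finally $\|J_n-S_n\|_2\le C$.
\end{proof}

\noindent Together with \eqref{entropy} this proves Theorem~\ref{main}(I). So far we have only needed $\frac1p+\frac1w<\frac12$.

\subsection{Higher order moments}

The {\em halves} of $n\ge2$ are $a=\lfloor n/2\rfloor$ and $b=n-a$. They lie in $[\frac n3,\frac{2n}3]$, so that
\begin{equation}\label{halves}
a^\gamma+b^\gamma\le(2/3)^{\gamma-1}n^\gamma\qquad(\gamma>1).
\end{equation}

\begin{proposition}\label{moments}
(i) $\|S_n\|_r+\|J_n\|_r\le C\sqrt n$.\\
(ii) $|\E S_n^3-\kappa_n|\le Cn$ and $|\kappa_{a+b}-\kappa_a-\kappa_b|\le C(a+b)$.\\
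(iii) If $2^l\le n<2^{l+1}$ then $\kappa_n/n=2^{-l}\kappa_{2^l}+\OO(1)=\OO(\log 2n)$.
\end{proposition}

\begin{proof}
(i) Suppose that $\|S_k\|_r\le M\sqrt k$ for $k<n$. Apply \eqref{split} to the halves of $n$ and use $(x+y)^r\le x^r+y^r+C(x^{r-1}y+xy^{r-1})$ for $x,y\ge0$. Independence, Proposition~\ref{variance}, \eqref{halves} and \eqref{interp} give
$$
n^{-1/2}\|S_n\|_r\le\left((2/3)^{r/2-1}M^r+CM^{r-1}\right)^{1/r}+C .
$$
This is at most $M$ if $M$ is large, which closes the induction. The bound for $J_n$ follows from \eqref{interp}.

(ii) By \eqref{exponents}, $|\E Y^3-\E Z^3|\le C\|Y-Z\|_q(\|Y\|_r+\|Z\|_r)^2$. Apply this to $S_n$ and $J_n$, and then to \eqref{split}. Third moments of independent centred variables add.

(iii) By (ii), $2^{-j}\kappa_{2^j}=2^{-l}\kappa_{2^l}+\OO(l-j)$ for $j\le l$. If $n=\sum_i2^{j_i}$ is the binary expansion, removing the largest term repeatedly gives $\kappa_n=\sum_i\kappa_{2^{j_i}}+\OO(n)$. Now use $\sum_i2^{j_i}(l-j_i)=\OO(n)$.
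\end{proof}

\section{Proof of Theorem~\ref{edge} (CLT with third moment correction)}

Assume $\sigma>0$ and put
$$
\varphi_n(t)=\E e^{itS_n},\qquad g_n(t)=\exp\left(-\tfrac12n\sigma^2t^2-\tfrac i6\kappa_nt^3\right).
$$
There are five steps. In (A) we compare $\varphi_n$ with $g_n$. In (B) we state an averaging lemma. We use it in (C) to prove that $\varphi_n$ decays on a fixed interval, and in (D) to replace $I_n$ by independent sums. In (E) we apply the smoothing inequality.

\medskip\noindent{\bf (A)} {\it The characteristic function.}

\begin{lemma}\label{cf}
$|\varphi_n(t)-g_n(t)|\le C|t|$ for all $n$ and $t$.
\end{lemma}

\begin{proof}
Fix $L\ge1$ with $e^{-\sigma^2L/6}\le\frac18$, and first let $nt^2\le L$. Put $P_n=-\frac12t^2\E S_n^2-\frac i6t^3\E S_n^3$ and let $a,b$ be the halves of $n$. The derivative of $e^{ix}-\sum_{k\le3}(ix)^k/k!$ is bounded by $C|x|^{2+\varepsilon}$. So \eqref{split}, \eqref{exponents} and Proposition~\ref{moments}(i) give
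$$
|\varphi_n-\varphi_a\varphi_b-(P_n-P_a-P_b)|\le C|t|^{3+\varepsilon}n^{1+\varepsilon/2}.
$$
By Propositions~\ref{variance} and~\ref{moments}, $|P_n-P_a-P_b|\le C\sqrt n\,t^2$ and $|P_n|+|P_a+P_b|\le Cnt^2$. As $|e^z-1|\le|z|$ in the left half plane,
$$
|e^{P_n}-e^{P_a}e^{P_b}-(P_n-P_a-P_b)|\le Cn^{3/2}t^4\le C|t|^{3+\varepsilon}n^{1+\varepsilon/2}.
$$
Hence $d_n=|\varphi_n-e^{P_n}|$ satisfies $d_n\le d_a+d_b+C|t|^{3+\varepsilon}n^{1+\varepsilon/2}$, and $d_1\le C|t|^{3+\varepsilon}$. By induction and \eqref{halves}, $d_n\le C|t|^{3+\varepsilon}n^{1+\varepsilon/2}\le C|t|$. Also $|e^{P_n}-g_n|\le C(\sqrt n\,t^2+n|t|^3)\le C|t|$. This settles the case $nt^2\le L$.

We now prove $|\varphi_n-g_n|\le M|t|$ for $|t|\le1/(4M)$ by induction on $n$, where $M\ge1$ is large. We may assume $nt^2>L$, so that $|g_a|,|g_b|\le\frac18$. By \eqref{split}, $|\varphi_n-\varphi_a\varphi_b|\le C|t|$. By Proposition~\ref{moments}(ii), $|g_n-g_ag_b|\le Cn|t|^3e^{-n\sigma^2t^2/2}\le C|t|$. Therefore
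$$
|\varphi_n-g_n|\le(M|t|)^2+\tfrac14M|t|+C|t|\le M|t|
$$
if $M\ge2C$. For $|t|>1/(4M)$ the lemma is trivial.
\end{proof}

\noindent{\bf (B)} {\it Averaging.} The following is the dyadic decomposition familiar from Young's integral.

\begin{lemma}\label{average}
Let $W$ be an interval of $\ell$ integers, where $\ell$ is a power of two, and let $e_a,f_a$ ($a\in W$) be complex random variables in $L^2$. Let $u(s)$ be the maximum of $\|\frac1s\sum_{a\in W'}e_a\|_2$ over subintervals $W'$ of length $s$, and let $v(s)=\max_{|a-a'|\le s}\|f_a-f_{a'}\|_2$. Then
$$
\Big|\frac1\ell\sum_{a\in W}\E(e_af_a)\Big|\le u(\ell)\max_a\|f_a\|_2+\sum_{s=1,2,4,\dots,\ell/2}u(s)v(s).
$$
\end{lemma}

\begin{proof}
Divide $W$ into consecutive blocks of length $s$ and let $a(s)$ be the first element of the block containing $a$. Then $f_a=f_{a(\ell)}+\sum_s(f_{a(s)}-f_{a(2s)})$. The term with index $s$ does not depend on $a$ within a block of length $s$, and has norm at most $v(s)$. Apply the Cauchy--Schwarz inequality on each block.
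\end{proof}

\noindent{\bf (C)} {\it Decay on a fixed interval.}

\begin{lemma}\label{decay}
There are $M$ and $t_0>0$ such that $|\varphi_n(t)|\le M(nt^2)^{-1/3}$ for all $n$ and $0<|t|\le t_0$.
\end{lemma}

\begin{proof}
We use induction on $n$, with $M\ge3$ and $t_0\le1$ to be chosen. The constants $C$ below do not depend on them. We may assume $nt^2>M^3$. Choose an interval $W\subset[\frac n3,\frac{2n}3]$ whose length $\ell\ge n/8$ is a power of two. For $a\in W$ put
$$
e_a=\exp\big(it(S(-a,0)+S^*(0,n-a))\big),\qquad f_a=e^{itD_{n-a}}-1,
$$
with the same $X^*$ for all $a$. By \eqref{split}, $\varphi_n=\varphi_a\varphi_{n-a}+\E(e_af_a)$ for every $a\in W$. Additivity and independence give $\E(e_{a+k}\bar e_a)=|\varphi_k|^2$. So by the induction hypothesis
$$
u(s)^2\le\frac1s\Big(1+2\sum_{1\le k<s}|\varphi_k|^2\Big)\le7M^2(st^2)^{-2/3}.
$$
By Lemma~\ref{remainder}, $\|f_a\|_2\le C|t|$ and $v(s)\le C|t|\sqrt{s/n}$. Lemma~\ref{average} now bounds the average of $\E(e_af_a)$ by $CM|t|(nt^2)^{-1/3}$. We estimate $\varphi_a$ by the induction hypothesis and $\varphi_{n-a}$ by Lemma~\ref{cf}. Averaging over $a$ gives
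$$
|\varphi_n(t)|\le M(nt^2)^{-1/3}\left(3^{1/3}e^{-\sigma^2M^3/6}+Ct_0\right).
$$
The last factor is less than one for $M$ large and $t_0$ small.
\end{proof}

\noindent By time reversal Lemmas~\ref{cf} and~\ref{decay} also hold for $\hat S_n$, with the same $g_n$. Esseen's concentration inequality \cite[Chapter~III]{Pet} states that $\sup_y\PP(|Y-y|\le K)\le C\max(K,t_0^{-1})\int_{-t_0}^{t_0}|\E e^{itY}|\,dt$ for every real random variable $Y$. We have
\begin{equation}\label{integral}
\int_{\mathbb R}\min\left(1,(kt^2)^{-2/3}\right)dt\le Ck^{-1/2}.
\end{equation}
Hence, if $Y_1,Y_2$ are independent and each has the law of $\pm S_k$ or $\pm\hat S_k$, then
\begin{equation}\label{conc}
\sup_y\PP(|Y_1+Y_2-y|\le K)\le CKk^{-1/2}\qquad(K\ge1).
\end{equation}

\medskip\noindent{\bf (D)} {\it Passing to independent sums.} We may assume $n\ge72$. Put $m=\lfloor n/8\rfloor$ and choose an interval $W\subset[\frac n4,\frac n2]$ whose length $\ell\ge n/10$ is a power of two. Let $X^0=X$, and for $j=0,1,2$ let $X^{j+1}$ be $X^j$ decoupled at $jm$, using a new uniform variable each time. Let $X'$ be a copy of $X$ which agrees with $X$ on $(-\infty,0)$ and is a function of $X_{(-\infty,0)}$ and one more independent uniform variable. By Proposition~\ref{coupling}, the four objects $X'$, $X^1_{(-\infty,m)}$, $X^2_{(-\infty,2m)}$ and $X^3$ are independent. Marking quantities by the process from which they are computed, we put for $a\in W$
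$$
Z_a=\hat S'(-a,0)+S^1(0,m)+S^2(m,2m)+S^3(2m,n-a).
$$
By \eqref{cocycle} and additivity, $I(-a,n-a)-nh=Z_a+R_a$, where, with $b=n-a$,
$$
R_a=G'(-a,0,\infty)+G(-\infty,0,b)-G(-a,0,b)+\sum_{j=0}^2\left(S^j(jm,b)-S^{j+1}(jm,b)\right).
$$
Since $a$ and $b-2m$ are at least $n/4$, Lemmas~\ref{defect}, \ref{slow} and~\ref{remainder} give
\begin{equation}\label{Ra}
\|R_a\|_q\le C,\qquad\|R_a-R_{a'}\|_2^2\le C|a-a'|/n .
\end{equation}

\begin{lemma}\label{decouple}
$\displaystyle\sup_x\Big|\PP(I_n-nh\le x)-\frac1\ell\sum_{a\in W}\PP(Z_a\le x)\Big|\le Cn^{-1/2}$.
\end{lemma}

\begin{proof}
Each $Z_a+R_a$ has the law of $I_n-nh$. So the difference is at most the average over $a$ of
$$
\PP(|Z_a-x|\le|R_a|)\le\PP(|Z_a-x|\le2)+\sum_{K=1,2,4,\dots}\PP(|Z_a-x|\le4K,\;|R_a|>2K).
$$
The first term is $\OO(n^{-1/2})$ by \eqref{conc}, applied to $V=S^1(0,m)+S^2(m,2m)$. The term with index $K$ is at most $\E(e_af_a)$, where
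$$
e_a=\mathbf 1_{\{|Z_a-x|\le4K\}},\qquad f_a=\min\left(1,(|R_a|/K-1)_+\right).
$$
Again $\E e_a\le CKn^{-1/2}$. The variable $V$ is independent of $(X',X^3)$, which determines both $Z_a-V$ and
$$
Z_{a+k}-Z_a=\hat S'(-a-k,-a)-S^3(n-a-k,n-a).
$$
We apply \eqref{conc} first to $V$, conditionally on $(X',X^3)$, and then to this difference. For $k\ge1$ we obtain
$$
\E(e_ae_{a+k})\le\PP(|Z_a-x|\le4K,\;|Z_{a+k}-Z_a|\le8K)\le CK^2(nk)^{-1/2}.
$$
Therefore $u(s)\le CK(ns)^{-1/4}$. By \eqref{Ra}, $\|f_a\|_2\le CK^{-q/2}$ and
$$
v(s)\le C\min\left(K^{-1}(s/n)^{1/2},K^{-q/2}\right)\le C(s/n)^{1/3}K^{-2/3-q/6}.
$$
Lemma~\ref{average} yields $\frac1\ell\sum_a\E(e_af_a)\le Cn^{-1/2}K^{-(q-2)/6}$. As $q>2$, this can be summed over dyadic $K$.
\end{proof}

\noindent{\bf (E)} {\it Smoothing.} Define $\Psi$ by $\Psi(y\sigma\sqrt n)=N(y)+\frac{\kappa_n}{6\sigma^3n^{3/2}}(1-y^2)N'(y)$. Then $\|\Psi'\|_\infty\le Cn^{-1/2}$, and the Fourier--Stieltjes transform of $\Psi$ is $\psi(t)=(1-\frac i6\kappa_nt^3)e^{-n\sigma^2t^2/2}$. Esseen's smoothing inequality \cite[Chapter~V]{Pet} reads
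$$
\sup_x|\PP(Z_a\le x)-\Psi(x)|\le C\int_{-t_0}^{t_0}|\E e^{itZ_a}-\psi(t)|\frac{dt}{|t|}+\frac C{t_0}\|\Psi'\|_\infty .
$$
The four independent terms of $Z_a$ have lengths $n_1,\dots,n_4\ge n/9$ with sum $n$. Replace their characteristic functions by the $g_{n_j}$ one at a time. Use Lemma~\ref{cf} for the replaced factor, and Lemma~\ref{decay} or the Gaussian decay of $g_{n_j}$ for two of the others. For $|t|\le t_0$ this gives
$$
\Big|\E e^{itZ_a}-\prod_jg_{n_j}(t)\Big|\le C|t|\min\left(1,(nt^2)^{-2/3}\right).
$$
By Proposition~\ref{moments}(ii), $|\prod_jg_{n_j}-\psi|\le C(n|t|^3+\kappa_n^2t^6)e^{-n\sigma^2t^2/2}$. By \eqref{integral} the integral above is thus at most $C(n^{-1/2}+\kappa_n^2n^{-3})$, which is $\OO(n^{-1/2})$ by Proposition~\ref{moments}(iii). This holds uniformly in $a$, and Lemma~\ref{decouple} completes the proof of Theorem~\ref{edge}.\hfill\rule{4pt}{10pt}

\section{Proof of Theorems~\ref{main} and~\ref{sums} (the third moment)}

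\begin{lemma}\label{double}
After decreasing $\varepsilon>0$ if necessary,
$$
\kappa_{2m}-2\kappa_m=-3\cov\left(J(-m,m)^2,G(-m,0,m)\right)+\OO(m^{1-\varepsilon}).
$$
\end{lemma}

\begin{proof}
Let $U=J(-m,0)$, $V=J(0,m)$ and $Y=J(-m,m)$. Then $U+V=Y+\bar G$, where $\bar G$ is $G(-m,0,m)$ minus its mean. By \eqref{exponents} and \eqref{interp}, $\E(|Y|\bar G^2+|\bar G|^3)\le Cm^{1-\varepsilon}$. Take third moments on both sides. It remains to show that $\E(U^2V)=\OO(m^{1-\varepsilon})$, since $\E(UV^2)$ is then covered by time reversal.

Let $k=\lceil m^{1-\eta}\rceil$ and $\tilde U=J(-m,-k)$. As $G(-m,-k,0)$ is a $k$-remainder, $\|U-\tilde U\|_r\le C\sqrt k$. Let $X^*$ be decoupled at $0$ and $X^{**}$ at $-k$. By independence,
$$
\E(U^2V)=\E\big((U^2-\tilde U^2)(V-V^*)\big)+\E\big(\tilde U^2(V-V^{**})\big).
$$
The first term is $\OO(\sqrt{km})$ by Lemma~\ref{remainder}. The second is $\OO(m^{3/2}\beta(k)^{1-3/r})$, because $\PP(V\ne V^{**})\le\beta(k)$. By the last inequality of \eqref{exponents}, both are $\OO(m^{1-\varepsilon})$ for suitably small $\eta,\varepsilon>0$.
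\end{proof}

\begin{proof}[Proof of Theorem~\ref{sums}]
Put $I(a,b)=\sum_{a\le j<b}X_j$ and $h=H_n=0$. Then $G=0$ and $S=\hat S=J=I$, so the conclusions of Lemmas~\ref{incr}--\ref{slow}, \eqref{entropy} and \eqref{cocycle} hold trivially. From Section~\ref{secvar} through Lemma~\ref{double} no other property specific to the information function was used. Hence Proposition~\ref{variance} and Theorem~\ref{edge} apply. Lemma~\ref{double} gives $\kappa_{2m}-2\kappa_m=\OO(m^{1-\varepsilon})$, so that $2^{-l}\kappa_{2^l}$ is bounded. By Proposition~\ref{moments}(iii), $\kappa_n=\OO(n)$.
\end{proof}

\noindent We return to the information function and put
$$
Y_j=J(-2^j,2^j),\qquad G_j=G(-2^j,0,2^j),\qquad\Gamma_j=G_j-G_{j-1},\qquad\gamma_j=\E\Gamma_j .
$$
With $m=2^j$ we have $\gamma_j=2(H_m-H_{m/2})-(H_{2m}-H_m)$. Therefore
\begin{equation}\label{gamma}
0\le\gamma_j\le2\sum_{2^{j-1}\le k<2^j}(h_k-h),
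\end{equation}
and $\sum_j\gamma_j<\infty$ by \eqref{entropy}.

\begin{proposition}\label{third}
$\displaystyle\frac{\kappa_n}n=-3\sum_{1\le j\le\log_2n}2^{-j}\E(Y_j^2\Gamma_j)+\OO(1)$.
\end{proposition}

\begin{proof}
Let $a<b<c$ with $c-a\le2m$, and let $F$ be a centred function of $X_{[a,b)}$ with $\|F\|_q\le C$. Decoupling at $b$ gives $J(a,c)=J(a,b)+J^*(b,c)+D$ with an $m$-remainder $D$. By independence, $\E(F(J(a,b)+J^*(b,c))^2)=\E(FJ(a,b)^2)$. So \eqref{exponents} and \eqref{interp} yield
$$
\E(FJ(a,c)^2)=\E(FJ(a,b)^2)+\OO(m^{1-\varepsilon}).
$$
The same holds for an extension to the left. Apply both statements to $F=G_{j-1}-\E G_{j-1}$. With $b_j=\cov(Y_j^2,G_j)$ and $c_j=\cov(Y_j^2,\Gamma_j)$ we get $b_j=b_{j-1}+c_j+\OO(2^{j(1-\varepsilon)})$. Hence $b_j=\sum_{i=1}^jc_i+\OO(2^{j(1-\varepsilon)})$, and by Lemma~\ref{double}
$$
2^{-l}\kappa_{2^l}=-3\sum_{j<l}2^{-j-1}b_j+\OO(1)=-3\sum_{i=1}^l(2^{-i}-2^{-l})c_i+\OO(1).
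$$
The terms $2^{-l}c_i$ contribute $\OO(1)$, since $|c_i|\le C2^i$. Also $c_i=\E(Y_i^2\Gamma_i)+\OO(2^i\gamma_i)$ and $\sum_i\gamma_i<\infty$. Proposition~\ref{moments}(iii) extends the formula to all $n$.
\end{proof}

\begin{lemma}\label{scale}
If $\sigma>0$, then $2^{-j}|\E(Y_j^2\Gamma_j)|\le C\gamma_j\log(j+1)+Cj^{-2}$.
\end{lemma}

\begin{proof}
Let $m=2^j$. Cut $X_{[-m,m)}$ into four words $x_1,\dots,x_4$ of length $m/2$, and let $P$ be their joint law. Then $\Gamma_j=\log(P/Q)$, where $Q$ is the Markov law
$$
Q(x_1,x_2,x_3,x_4)=P(x_1,x_2)P(x_3|x_2)P(x_4|x_3).
$$
Let $Z=\sum_iJ(x_i)$ be the sum of the centred informations of the four words, so that $\|Y_j-Z\|_2\le C$. For $\lambda\ge1$ let $\Phi(y)=\min(y^2/m,\lambda)$, which has Lipschitz constant $2\sqrt{\lambda/m}$.

We first compare $\E_P\Phi(Z)$ with $\E_Q\Phi(Z)$. Decouple at the start of $x_i$ and condition either on all earlier words or on $x_{i-1}$ alone. In both cases $(J(x_i),J(x_i^*))$ is a coupling of the conditional and the unconditional law of $J(x_i)$. Its average cost $\E|J(x_i)-J(x_i^*)|$ is at most $C$ by Lemma~\ref{remainder}. The first conditioning describes $P$. The second describes $Q$, under which $x_{i-1}$ has the same law as under $P$. So under either law we can replace $J(x_4)$, $J(x_3)$, $J(x_2)$ successively by independent copies, changing the expectation of $\Phi$ by at most $C\sqrt{\lambda/m}$. The end result is the same for both laws. Hence
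$$
|\E_P\Phi(Z)-\E_Q\Phi(Z)|\le C\sqrt{\lambda/m}.
$$
Next we use the identity
$$
\E_P\big(\Phi(Z)\Gamma_j\big)=\E_P\big(\Phi(Z)(\Gamma_j-1+e^{-\Gamma_j})\big)+\E_Q\big(\Phi(Z)\mathbf 1_{\{P=0\}}\big)+\E_P\Phi(Z)-\E_Q\Phi(Z).
$$
In the first two terms on the right, $\Phi(Z)$ is integrated against nonnegative weights of total mass $\gamma_j$. Their sum therefore lies in $[0,\lambda\gamma_j]$. Replacing $Z$ by $Y_j$ and using $\|\Gamma_j\|_2\le C$, we get
$$
|\E(\Phi(Y_j)\Gamma_j)|\le\lambda\gamma_j+C\sqrt{\lambda/m}.
$$
By H\"older's inequality and \eqref{exponents}, replacing $\Phi(Y_j)$ by $Y_j^2/m$ costs at most $C\,\PP(Y_j^2>\lambda m)^{\varepsilon/r}$. By Theorem~\ref{edge} and Proposition~\ref{moments}(iii), this probability is at most $C(e^{-c\lambda}+j2^{-j/2})$. Now take for $\lambda$ a large multiple of $\log(j+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(II)]
Proposition~\ref{third}, Lemma~\ref{scale} and \eqref{gamma} give
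$$
\frac{|\kappa_n|}n\le C+C\sum_{k=3}^n(h_k-h)\log\log k .
$$
Insert this into Theorem~\ref{edge}. The sum is $o(\log\log n)$ by \eqref{entropy} and dominated convergence.
\end{proof}

\section{Proof of Theorem~\ref{sharp}(I) (optimality of the rate)}

By Proposition~\ref{third} we should make $\Gamma_j$ positive on rare events on which $Y_j^2$ is large. We do so by attaching a parity check to some of the blocks whose information is atypical. The checks will not be detectable across a gap. (Third moments created by block sums at many scales also drive the lower bounds in~\cite{J2}, for a different class of processes.)

\medskip\noindent{\bf (A)} {\it The measure.} Let $k_0$ be large. For $k\ge k_0$ put $m_k=16^{k^2}$ and take numbers
\begin{equation}\label{rho}
k^{-2}\le\rho_k\le k^{-1},\qquad\sum_{k\ge k_0}\rho_k\le\tfrac18,
\end{equation}
to be specified in (C). Define $z_k$ by $N(-z_k)=\rho_k$, so that $\log k\le z_k^2\le4\log k$.

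Let $\omega_j,\eta_j$ ($j\in\mathbb Z$) be independent. The $\omega_j$ take three values with probabilities $\frac12,\frac14,\frac14$, and the $\eta_j$ are uniform on $\{0,1,2,3\}$. Put $\xi_j=-1$ if $\omega_j$ takes its first value and $\xi_j=1$ otherwise, and let $\Sigma_F=\sum_{j\in F}\xi_j$. An interval $W$ of length $m_k$ is said to be of {\em type $k$}. We call it
\begin{itemize}
\item {\em low} if $\Sigma_W\le-z_k\sqrt{m_k}$;
\item {\em marked} if $\eta|_W$ begins with the word $2\,0^{k^2-2}\,1$ and ends with the word $3\,0^{k^2-2}\,1$;
\item {\em active} if it is low and marked.
\end{itemize}
It is marked with probability $1/m_k$. By the classical Berry--Esseen theorem it is low with probability between $\rho_k/2$ and $2\rho_k$. Distinct occurrences of marker words cannot overlap, and each determines its interval. Hence distinct active intervals have distinct left endpoints and distinct right endpoints. Moreover distinct intervals $W_1,\dots,W_l$ are all marked with probability at most $\prod_i|W_i|^{-1}$.

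For each $k$ fix a vector in $\mathbb F_2^{m_k}$ whose first and last entries are $1$. Its interior entries will be chosen in (B). For $W$ of type $k$ let $v_W\in\mathbb F_2^{\mathbb Z}$ be this vector placed on $W$ and extended by zero. Given $(\omega,\eta)$, let $\zeta$ have the Haar distribution on the compact group
$$
\{\zeta\in\mathbb F_2^{\mathbb Z}:\ \langle v_W,\zeta\rangle=0\mbox{ for all active }W\}.
$$
The process $X_j=(\omega_j,\eta_j,\zeta_j)$ is stationary and has $24$ symbols.

For a finite set $F$, the conditional law of $\zeta|_F$ is uniform on the annihilator of those finite sums of active $v_W$ which are supported in $F$. Every nonempty sum equals $1$ at the smallest left endpoint and at the largest right endpoint involved. So the active $v_W$ are linearly independent, and a sum is supported in an interval $F$ only if all its terms are. Let $\mathcal N_F$ be the number of active intervals contained in the interval $F$. These intervals are determined by $(\omega,\eta)|_F$, and the conditional probability of $\zeta|_F$ is $2^{\mathcal N_F-|F|}$. Thus the centred information of $X_F$ is
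\begin{equation}\label{JF}
J(F)=\left(\tfrac12\Sigma_F-\mathcal N_F+\E\mathcal N_F\right)\log2 .
\end{equation}

\medskip\noindent{\bf (B)} {\it Mixing.} Let $\mathcal D_\Delta$ be the event that for some nonempty finite family of active intervals, all meeting the gap $[0,\Delta)$, the sum of the $v_W$ vanishes on the gap. Consider $F=[-a,0)\cup[\Delta,b)$. Outside $\mathcal D_\Delta$, a sum supported in $F$ involves only intervals contained in one of the two parts of $F$. The conditional law of $\zeta|_F$ is then the product of the conditional laws on the two parts, and each factor depends only on $(\omega,\eta)$ in its own part. Hence $\beta(\Delta)\le\PP(\mathcal D_\Delta)$.

Choose the interior entries of the vectors by independent fair coin tosses. We show that, averaged over this choice, $\PP(\mathcal D_\Delta)$ decays faster than any power. Then for almost every choice $\sum_\Delta\Delta^l\beta(\Delta)<\infty$ for all $l$, and we fix such a choice. Call an interval {\em short} if its length is at most $\Delta^{3/4}$, and {\em long} otherwise.

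\smallskip\noindent{\bf (i)} By \eqref{rho}, a site is covered by a short active interval with probability at most $\frac14$. These events are $2\Delta^{3/4}$-dependent. Apply Hoeffding's inequality in each residue class of a modulus slightly larger than $2\Delta^{3/4}$. It shows that short active intervals cover at most half of the gap, except with probability $C\exp(-c\Delta^{1/4})$.

\smallskip\noindent{\bf (ii)} Intervals $W_1,\dots,W_l$ of types $k_1<\dots<k_l=k$ are all low with probability at most $C_l\prod_i\rho_{k_i}$. To see this let $F=W_l\cap\bigcup_{i<l}W_i$, so that $|F|\le4^{-k}m_k$. By Hoeffding's inequality
$$
\PP\left(|\Sigma_F|>\sqrt{m_k}/k\right)\le2\exp\left(-4^k/(2k^2)\right)\le C_lk^{-2l}\le C_l\prod_i\rho_{k_i}.
$$
Outside this event $W_l$ can only be low if $\Sigma_{W_l\setminus F}\le-(z_k-\frac1k)\sqrt{m_k}$. The latter event is independent of the $\xi_j$ in the other intervals, and its probability is at most $N(\frac1k-z_k)+Cm_k^{-1/2}\le C\rho_k$. The claim follows by induction on $l$.

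Let $L$ be the number of long active intervals which meet the gap. At most $2m_k\Delta^{1/4}$ intervals of a long type $k$ meet the gap. Combining the claim with the bound for marked intervals, we get
$$
\E\big(L(L-1)\cdots(L-l+1)\big)\le C_l\Delta^{l/4}\sum_{k_1,\dots,k_l}\ \prod_{k\in\{k_1,\dots,k_l\}}\rho_k\le C_l'\Delta^{l/4},
$$
where repeated types count once in the product. So $\PP(L>\Delta^{1/3})=\OO(\Delta^{-l/12})$ for every $l$.

\smallskip\noindent{\bf (iii)} Let $\Delta$ be large and fix $(\omega,\eta)$ outside the exceptional events of (i) and (ii). Let $\mathcal T$ consist of the sites of the gap which are neither covered by a short active interval nor endpoints of a long active one. Then $|\mathcal T|\ge\Delta/3$.

A family as in the definition of $\mathcal D_\Delta$ covers the whole gap. Indeed, if a site were uncovered, the nearest covered site would be an endpoint lying in the gap, and the sum would equal $1$ there. So the long members of the family cover $\mathcal T$ and their sum vanishes on $\mathcal T$.

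For a fixed family of long intervals covering $\mathcal T$, this is a system of $|\mathcal T|$ homogeneous linear equations in the interior entries. Each equation is nontrivial, since different intervals contribute different unknowns at a given site. Each unknown occurs in at most $L$ equations. The supports of a maximal independent set of columns cover all rows, so the rank is at least $|\mathcal T|/L\ge\Delta^{2/3}/3$. There are at most $2^L$ families. Hence $\mathcal D_\Delta$ has conditional probability at most $2^{\Delta^{1/3}-\Delta^{2/3}/3}$, and the mixing estimate is proved.

\medskip\noindent{\bf (C)} {\it The third moment.} We use Harris' inequality~\cite{Har}: two decreasing functions of independent variables are nonnegatively correlated. For fixed $\eta$, the count $\mathcal N_F$ is decreasing in $\xi$. So \eqref{JF} gives $\cov(J(F),\Sigma_F)\ge\frac12|F|\log2$, whence $\sigma\ge\frac12\log2$. Thus Theorem~\ref{edge} and Proposition~\ref{third} apply.

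Here $\Gamma_j/\log2$ counts the active intervals which contain $-1$ and $0$ and lie in $F=[-2^j,2^j)$ but not in $[-2^{j-1},2^{j-1})$. In particular $\Gamma_j\ge0$ for all $j$. If $2^j=m_k$, there are $m_k-2$ intervals $W$ of type $k$ in such a position. Condition on the event that one given such $W$ is active. The conditional mean of $\Sigma_F$ is then at most $-z_k\sqrt{m_k}$. By Harris' inequality, no interval becomes less likely to be low. The probability that an interval is marked is unchanged unless its marker sites meet those of $W$, and this concerns at most $8k^2$ intervals of each type $i\le k$. So the conditional mean of $\mathcal N_F$ is at least $\E\mathcal N_F-8k^2\sum_im_i^{-1}\ge\E\mathcal N_F-k^2$. By \eqref{JF} and Jensen's inequality,
$$
\E(Y_j^2\mid W\mbox{ active})\ge c\,z_k^2m_k .
$$
Summing over $W$ gives $2^{-j}\E(Y_j^2\Gamma_j)\ge c\rho_k\log k$. Proposition~\ref{third} now yields
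\begin{equation}\label{lower}
-\frac{\kappa_n}n\ge c\sum_{k:\,m_k\le n}\rho_k\log k-C .
\end{equation}

It remains to choose the $\rho_k$. We may assume that $\theta_n\ge1/\log\log n$ for large $n$. Take $K_1\ge2k_0$ and $K_{i+1}\ge2K_i$ so large that the numbers $\delta_i=\sqrt{\theta_{m_{K_i}}}$ have sum at most $\frac1{16}$. Put $\rho_k=\max(k^{-2},\delta_i/K_i)$ for $K_i/2<k\le K_i$, and $\rho_k=k^{-2}$ otherwise. Then \eqref{rho} holds. For $n=m_{K_i}$ we have $\log\log n=2\log K_i+\OO(1)$, so \eqref{lower} and Theorem~\ref{edge} give
$$
\sqrt n\,|\Xi_n(0)-N(0)|\ge c\sqrt{\theta_n}\log\log n-C .
$$
This exceeds $\theta_n\log\log n$ for all large $i$.\hfill\rule{4pt}{10pt}

\section{Appendix (Markov chains)}

We prove Theorem~\ref{sharp}(II). Multiplying $p$ and $w$ by a common factor $\ge1$, we may assume that $\frac2p+\frac2w<1<\frac2p+\frac3w$. Then $2<(p+1)/(1+p/w)<3$. So we can choose $s>p+1$ and $0<a<p/w$ such that $\alpha=s/(1+a)$ lies in $(2,3)$.

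Divide $\mathbb Z$ into blocks by a stationary renewal process in which a block has length $l\ge1$ with probability proportional to $l^{-s-1}$. The symbol at a site records the length $l$ of its block, its position in the block, an independent label which is uniform on $\lceil\exp(l^a)\rceil$ values, and an independent toss of a coin with bias $\frac13$. This is a Markov chain, and $K_w(\A)\le C\sum_ll^{aw-s}<\infty$. The block length is aperiodic and has a finite moment of order $p+1$. So the first common renewal time of two independent stationary copies has a finite $p$th moment \cite[Chapter~II]{Lin}, which gives $\beta(\Delta)=\OO(\Delta^{-p})$. Proposition~\ref{variance} applies because $\frac1p+\frac1w<\frac12$, and the coin ensures that $\sigma>0$.

Let $n$ be large, $L=\lceil(\sqrt n\log n)^{1/(1+a)}\rceil$ and $1\le i\le n/2$. Condition on the event that a block of length $l\in[L,2L]$ starts at $i$, and write
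$$
I_n-nh=\big(I(0,i)-ih\big)+S(i,i+l)+S(i+l,n).
$$
The middle term is at least $l^{1+a}-lh$. The first term has the law it has given only a renewal at $i$, and the last has the law it has given only a renewal at $i+l$. These events have a fixed positive probability, so both terms have conditional $L^2$ norm $\OO(\sqrt n)$.

Let $E_i$ be the event that a block with length in $[L,2L]$ starts at $i$ and that $I_n-nh>\frac12\sqrt n\log n$. By the above, $\PP(E_i)\ge cL^{-s}$. By the renewal property, $\PP(E_i\cap E_j)\le CL^{-2s}$ for $i\ne j$. Since $\alpha>2$ we have $nL^{-s}\to0$, and Bonferroni's inequality gives
$$
1-\Xi_n\left(\frac{\log n}{2\sigma}\right)\ge cnL^{-s}\ge cn^{1-\alpha/2}(\log n)^{-\alpha}.
$$
The normal tail at this point decays faster than any power of $n$. As $\alpha<3$, the claim follows.\hfill\rule{4pt}{10pt}

\end{document}
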